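\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsfonts, enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\scalar}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Newman multiples of Salem polynomials]{Newman and Littlewood multiples of Salem polynomials and finite expansions in a Salem base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every Salem number $\beta<\sqrt2$ the number $-\beta$ is a root of a polynomial with coefficients $0,1$, and $\beta$ is a root of a polynomial with coefficients $\pm1$. Hare and Mossinghoff asked whether every integer polynomial of small Mahler measure without non-negative real roots divides a Newman polynomial. Our result completes an affirmative answer, with the constant $\sqrt2$, for polynomials having at most one root outside the closed unit disc.

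The proof also determines the set of all values at $-\beta$ of polynomials with coefficients $0,1$. In particular every element of $\Z[\beta]$ is a finite sum of distinct powers of $-\beta$.
\end{abstract}

\maketitle

\section{Introduction}

A classical application of the box principle shows that an integer polynomial with Mahler measure less than $2$ divides a non-zero polynomial with coefficients in $\{-1,0,1\}$, see \cite{BV}. The argument subtracts two polynomials from each other, and so it gives nothing when only two coefficients are allowed. The main examples are the \emph{Newman polynomials}, with coefficients in $\{0,1\}$ and constant term $1$, and the \emph{Littlewood polynomials}, with coefficients in $\{-1,1\}$.

Hare and Mossinghoff \cite{HM} considered the following problem: is there a constant $\sigma>1$ such that every $f\in\Z[X]$ with Mahler measure $M(f)<\sigma$ and without non-negative real roots divides a Newman polynomial? The roots of Newman polynomials have modulus less than the golden ratio $\tau$ \cite{OP}. It is proved in \cite{HM} that a negative Pisot number in $(-\tau,-1)$ without positive conjugates is always such a root. For negative Salem numbers in the same interval this is proved there in two cases: for those obtained by Salem's construction from small Pisot numbers, and for those of degree at most $20$.

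Later work has been computational. Drungilas, Jankauskas and \v{S}iurys \cite{DJS} developed an algorithm deciding the existence of Newman and Littlewood multiples, whose termination requires that no root lies on the unit circle. Idris and Sac-\'Ep\'ee \cite{IS} found Newman multiples for all but three of the polynomials without positive roots in the standard list of measures below $1.3$, and showed that $\sigma$ cannot exceed $1.4194\ldots$\,.

In this paper we settle the problem for Salem numbers, with $\sigma=\sqrt2$. No assumption is made on the degree or on the way in which the number arises. We first fix some notation.

\subsection{Salem numbers}
A Salem number is a real algebraic integer $\beta>1$ whose other conjugates lie in the closed unit disc, at least one of them on its boundary. It is a unit of degree $2m+2$ with $m\geq1$, it is conjugate to $1/\beta$, and its remaining $2m$ conjugates have modulus $1$. Every Pisot number is a limit of Salem numbers \cite{Salem}, so infinitely many Salem numbers are smaller than $\sqrt2$.

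We put $K=\Q(\beta)\subset\R$ and $\Lambda=\Z[\beta]$, and we write $z\mapsto\tilde z$ for the automorphism of $K$ sending $\beta$ to $1/\beta$.

\subsection{Words}
Let $b$ be one of the numbers $\beta,-\beta$. For a digit $d\in\{0,1\}$ let $T_du=bu+d$, and for a word $w=d_1\dots d_n$ let $T_w=T_{d_n}\circ\dots\circ T_{d_1}$, so that
\[
T_wu=b^nu+\sum_{j=1}^nd_jb^{n-j}.
\]
We call $T_wu$ a \emph{descendant} of $u$ of generation $n$. Put
\[
o=-\frac1{2(b-1)},\qquad \rho=\frac1{\beta-1},\qquad I=\Big(o-\frac\rho2,\ o+\frac\rho2\Big),
\]
and for $z\in K$ put $z^*=-\tilde z/b$.

\subsection{Main results}

\begin{teo}\label{teo1}
Let $\beta<\sqrt2$ be a Salem number. Then $-\beta$ is a root of a Newman polynomial, and $\beta$ is a root of a Littlewood polynomial.
\end{teo}

Combining this with the theorem of \cite{HM} on Pisot numbers we obtain

\begin{corollary}\label{cor1}
Let $f\in\Z[X]$ have no non-negative real roots and at most one root outside the closed unit disc, counted with multiplicity. If $M(f)<\sqrt2$, then $f$ divides a Newman polynomial.
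\end{corollary}

It is also possible to describe every value taken at $-\beta$.

\begin{teo}\label{teo2}
Let $\beta<\sqrt2$ be a Salem number. The set of values at $-\beta$ of the polynomials with coefficients in $\{0,1\}$ is
\[
\Big\{z\in\Z[\beta]\ :\ -\frac{\beta}{\beta^2-1}<\tilde z<\frac{\beta^2}{\beta^2-1}\Big\}.
\]
Every element of $\Z[\beta]$ is a finite sum of distinct powers of $-\beta$ with integer exponents.
\end{teo}

Both theorems are special cases of the next one, which says that two inequalities and a congruence are enough to join two elements of $K$ by a word.

\begin{teo}\label{teo3}
Let $\beta<\sqrt2$ be a Salem number and $b=\pm\beta$. Let $z,y\in K$ satisfy $z\in I$, $y^*\in I$, and $y\in b^jz+\Lambda$ for some $j\in\Z$. Then $T_wz=y$ for some non-empty word $w$.
\end{teo}

The problem of Hare and Mossinghoff remains open for polynomials with several roots outside the unit disc. For Salem numbers we do not reach the largest conceivable range, and the computations of \cite{HM} suggest the following

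\begin{conjecture}
Theorem \ref{teo1} holds for every Salem number $\beta<\tau$.
\end{conjecture}

The proof of Theorem \ref{teo3} has three steps. In \S\ref{sec:control} we show that the conjugates on the unit circle can be steered to any target with bounded error, while the orbit stays in $I$. In \S\ref{sec:merge} we show that any two points of $I$ whose difference is in $\Lambda$ have a common descendant. In \S\ref{sec:proof} these facts are applied both to $z$ and to $y^*$, and the two orbits are made to meet exactly.

Several devices come from earlier work. Separating even from odd digits, and choosing digits by a sign pattern attached to a conjugate, are techniques used for spectra of real numbers by Erd\H{o}s and Komornik \cite{EK}, Akiyama and Komornik \cite{AK} and Feng \cite{Feng}. Lemma \ref{lem:dense} is close to their density results. The extremal argument of Lemma \ref{lem:sib} is modelled on the coincidence rank of Barge and Kwapisz \cite{BK} and on the class degree of Allahbakhshi and Quas \cite{AQ}. The reordering in Proposition \ref{prop:merge} is the argument behind the periodicity theorem of Fine and Wilf \cite{FW}. None of these results is needed in the proofs.

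\section{Preliminaries}

From now on $\beta<\sqrt2$ is a Salem number and $b=\pm\beta$. In the coordinate $x=2(u-o)$ the interval $I$ becomes $(-\rho,\rho)$, and $T_d$ becomes
\[
x\mapsto bx+e,\qquad e=2d-1\in\{-1,1\}.
\]
Since $\beta\rho=\rho+1$, we have $T_w^{-1}(I)\subseteq I$ for every word $w$.

The \emph{inward rule} chooses $e$ with sign opposite to that of $bx$ (arbitrarily if $x=0$), and so replaces $|x|$ by $\big|\beta|x|-1\big|$. As $\rho>1$, it maps $I$ into $I$. Hence each point of $I$ has descendants in $I$ of every generation. Let
\[
\Omega=\{u\ :\ |x|\leq1\}\subset I.
\]
As long as $|x|>1$ the inward rule multiplies $\rho-|x|$ by $\beta$. Therefore it brings every point of $I$ into $\Omega$, in a number of steps which is bounded on compact subsets of $I$.

The map $z\mapsto z^*$ is an additive involution of $K$ which preserves $\Lambda$. It satisfies $(bz)^*=z^*/b$ and $(T_dz)^*=T_d^{-1}(z^*)$. Writing $\bar w$ for the word $w$ read backwards, we get
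\begin{equation}\label{eq:rev}
T_wz=y\quad\Longleftrightarrow\quad T_{\bar w}(y^*)=z^*.
\end{equation}

Let $\alpha_k=e^{2\pi i\theta_k}$, for $1\leq k\leq m$, be the conjugates of $b$ in the upper half plane. Let $c:K\to\C^m$ be the ring homomorphism with $c(b)=\alpha=(\alpha_1,\dots,\alpha_m)$, where products are taken coordinatewise. We give $\C^m$ the real inner product $\scalar{\cdot}{\cdot}$ of $\R^{2m}$, for which multiplication by $\alpha$ is an isometry. The \emph{displacement} of a word $w=d_1\dots d_n$ is
\[
D(w)=\sum_{j=1}^nd_j\alpha^{-j}\in\C^m.
\]
We have $|D(w)|\leq n\sqrt m$ and $D(ww')=D(w)+\alpha^{-n}D(w')$, and
\begin{equation}\label{eq:c}
c(T_wz)=\alpha^n\big(c(z)+D(w)\big)\qquad\text{for }z\in K.
\end{equation}
If $u\in\R$, $\delta\in\Lambda$, and $w,w'$ both have length $n$, then $\delta'=T_w(u+\delta)-T_{w'}u$ lies in $\Lambda$, and
\begin{equation}\label{eq:diff}
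c(\delta')=\alpha^n\big(c(\delta)+D(w)-D(w')\big),\qquad |\delta'^*|\leq\beta^{-n}|\delta^*|+\rho.
\end{equation}

We recall three standard facts.

\begin{lemma}\label{lem:facts}
\begin{enumerate}[(a)]
\item The numbers $1,\theta_1,\dots,\theta_m$ are linearly independent over $\Q$.
\item Only finitely many $\delta\in\Lambda$ have $|\delta|$, $|\delta^*|$, $|c(\delta)|$ below given bounds, and $\beta\,|\delta|\,|\delta^*|\,|c(\delta)|^{2m}\geq1$ for $0\neq\delta\in\Lambda$.
\item The set $\{(\delta,\delta^*):\delta\in\Lambda\}$ is dense in $\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\prod\alpha_k^{n_k}=1$ with, say, $n_1\neq0$. An automorphism of the Galois closure sending $\alpha_1$ to $b$ sends $\bar\alpha_1$ to $1/b$, and the other $\alpha_k$ to numbers of modulus $1$. This gives $\beta^{n_1}=1$, which is absurd.

(b) The map $\delta\mapsto(\delta,\delta^*,c(\delta))$ embeds $\Lambda$ as a lattice in $\R^2\times\C^m$, and the norm of $\delta\neq0$ is a non-zero integer.

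(c) Since $m\geq1$, Minkowski's theorem gives $\delta\neq0$ with $\delta$ and $\delta^*$ arbitrarily small. The images $(\delta,\delta^*)$ and $(b\delta,\delta^*/b)$ of $\delta$ and $b\delta$ are then short and linearly independent.
\end{proof}

Let $\T^m\subset\C^m$ be the group of vectors whose coordinates have modulus $1$. By (a) and Weyl's theorem, $\alpha^{-j}$ is equidistributed in $\T^m$ when $j$ runs over the even positive integers, and also when it runs over the odd ones.

\section{Control of the conjugates on the unit circle}\label{sec:control}

We start with a lemma on general position.

\begin{lemma}\label{lem:phase}
Let $0\neq\ell\in\C^m$, and let $J$ be a finite set of non-zero integers. There is $\omega\in\T^m$ with $\scalar{\ell}{\omega}=0$ and $\scalar{\ell}{\omega\alpha^{-j}}\neq0$ for all $j\in J$.
\end{lemma}

\begin{proof}
Write $\bar\ell_k\omega_k=r_ke^{i\phi_k}$ with $r_k=|\ell_k|$, so that
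\[
\scalar{\ell}{\omega\alpha^{-j}}=\sum_kr_k\cos(\phi_k-2\pi j\theta_k).
\]
We may assume $r_1>0$. If the other $r_k$ vanish, take $\phi_1=\pi/2$.

Otherwise we may assume $r_2>0$. For small $t$ define $\phi_1,\phi_2\in(0,\pi)$ by $\cos\phi_1=t/r_1$ and $\cos\phi_2=-t/r_2$, and let $\phi_k=\pi/2$ for $k\geq3$. Then $\scalar{\ell}{\omega}=0$. The derivative of $\scalar{\ell}{\omega\alpha^{-j}}$ at $t=0$ is $\cos2\pi j\theta_1-\cos2\pi j\theta_2$, which is not zero by Lemma \ref{lem:facts}(a). So every sufficiently small $t\neq0$ will do.
\end{proof}

\begin{lemma}\label{lem:block}
There is an integer $N$ such that for each $u\in\Omega$ and each unit vector $\ell\in\C^m$ some word $w$ of length at most $N$ satisfies
\[
T_wu\in\Omega,\qquad\scalar{\ell}{D(w)}\geq1.
\]
\end{lemma}

\begin{proof}
Fix $\ell$, put $\lambda_j=\scalar{\ell}{\alpha^{-j}}$, and let $s_j\in\{-1,1\}$ satisfy $s_j\lambda_j=|\lambda_j|$. Let $x_0\in[-1,1]$ be the coordinate of $u$, and let $x_j=bx_{j-1}+e_j$, where the signs $e_j=2d_j-1$ are to be chosen. The partial sums of $\sum\alpha^{-j}$ are bounded, so
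\begin{equation}\label{eq:gain}
\scalar{\ell}{D(d_1\dots d_n)}=\frac12\sum_{j=1}^ne_j\lambda_j+O(1).
\end{equation}
The digits of even index will be used to make this sum large, and those of odd index to keep the orbit in $I$.

\smallskip
\emph{The odd digits.} Suppose that the $e_j$ with $j$ even are prescribed. For even $n\geq0$ put
\[
y_n=x_n+\sum_{j>n,\ j\text{ even}}e_jb^{n-j}.
\]
Then
\begin{equation}\label{eq:y}
y_{n+2}=b^2y_n+be_{n+1},\qquad|x_n-y_n|\leq\frac1{\beta^2-1}.
\end{equation}
We always choose $e_{n+1}$ so that $be_{n+1}$ has sign opposite to that of $y_n$. Thus $|y_{n+2}|=g(|y_n|)$, where $g(t)=|\beta^2t-\beta|$. Put
\[
Y=\frac{\beta}{\beta^2-1},\qquad Y_0=\max\Big\{\beta,\frac1{\beta^2-1}\Big\}.
\]
As $\beta^2<2$ we have $Y_0<Y$, and we fix $Y_1\in(Y_0,Y)$. For $0\leq t<Y$, either $g(t)\leq\beta$ or $Y-g(t)=\beta^2(Y-t)$. Hence $g$ preserves $[0,Y_0]$ and $[0,Y_1]$, and we can fix an even $L>0$, depending only on $\beta$, such that
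\[
g^L([0,Y_1])\subseteq[0,Y_0],\qquad Y_0+2\beta^{-L}\leq Y_1,\qquad\beta^L>Y_0.
\]

Prescribe $e_2$ with sign opposite to that of $x_0$, and provisionally $e_j=s_j$ for even $j\geq4$. Since $|x_0|\leq1<2\beta^{-2}$ we have $|x_0+e_2b^{-2}|\leq\beta^{-2}$, and so $|y_0|\leq1/(\beta^2-1)\leq Y_0$.

\smallskip
\emph{Changing some even digits.} By Lemma \ref{lem:phase} and equidistribution, there is $\eta>0$ such that the even integers $k$ satisfying
\[
|\lambda_k|<\eta,\qquad|\lambda_{k+j}|>2\eta\quad\text{for all odd }j\text{ with }|j|<L
\]
have positive lower density. Choose among them a set $\mathcal K$ of positive lower density whose elements are at least $L+2$ and differ from each other by at least $2L$. This set does not depend on $u$.

Let $k\in\mathcal K$, and suppose that we have reached time $k-L$ with $|y_{k-L}|\leq Y_0$. Consider two continuations up to time $k+L$: in one we keep $e_k=s_k$, in the other we prescribe $e_k=-s_k$. The two values of $y_{k-L}$ differ by $2\beta^{-L}$. So in both continuations $|y_n|\leq Y_1$ throughout, and $|y_{k+L}|\leq Y_0$.

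If the odd digits between $k-L$ and $k+L$ were the same in the two continuations, then by \eqref{eq:y} the two values of $y_{k+L}$ would differ by $2\beta^L>2Y_0$. This is impossible. Hence in one of the continuations $e_j=s_j$ for some odd $j$ with $|j-k|<L$. We adopt that continuation, and proceed to the next element of $\mathcal K$.

\smallskip
\emph{Conclusion.} Compare the resulting sum $\sum e_j\lambda_j$ with $\sum(-1)^j|\lambda_j|$, which corresponds to $e_j=s_j$ for even $j$ and $e_j=-s_j$ for odd $j$. No odd digit can lower the sum. Each $k\in\mathcal K$ loses at most $2\eta$ at position $k$, and gains at least $4\eta$ at an odd position near $k$. Therefore
\[
\sum_{j=1}^ne_j\lambda_j\geq\sum_{j=1}^n(-1)^j|\lambda_j|+2\eta\cdot\#\big(\mathcal K\cap[1,n]\big)-O(1).
\]
The first sum on the right is $o(n)$ by equidistribution. So \eqref{eq:gain} tends to infinity with $n$, uniformly for $u\in\Omega$.

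For even $n$ we have $|x_n|\leq Y_1+1/(\beta^2-1)$, and this bound is smaller than $Y+1/(\beta^2-1)=\rho$. The inward rule thus returns to $\Omega$ in a bounded number of further steps, which change the displacement by a bounded amount. We obtain an integer $N(\ell)$ such that each $u\in\Omega$ has a word $w$ of length at most $N(\ell)$ with $T_wu\in\Omega$ and $\scalar{\ell}{D(w)}\geq2$. The same words satisfy $\scalar{\ell'}{D(w)}\geq1$ whenever $|\ell'-\ell|\leq1/(N(\ell)\sqrt m)$. The lemma follows by compactness of the unit sphere.
\end{proof}

\begin{prop}\label{prop:steer}
There are a compact set $\Omega'\subset I$ and a constant $C>0$ with the following property. Given $u\in I$ and $r>0$, for all sufficiently large $n$ and all $t\in\C^m$ with $|t|\leq r$ there is a word $w$ of length $n$ such that
\[
T_wu\in\Omega',\qquad|D(w)-t|\leq C.
\]
\end{prop}

\begin{proof}
Let $B=N\sqrt m$ and $C=B^2+2B$. Let $\Omega'$ be the union of the sets $T_w^{-1}(\Omega)$ over all words of length at most $N$.

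We first bring $u$ into $\Omega$ by the inward rule, and then append infinitely many words provided by Lemma \ref{lem:block}. Suppose that the word built so far has length $k$ and displacement $t-q$. We use the lemma with $\ell=\alpha^kq/|q|$, or with any $\ell$ if $q=0$. The displacement then increases by a vector $v$ with $|v|\leq B$ and $\scalar{q}{v}\geq|q|$, so that
\[
|q-v|^2\leq|q|^2-2|q|+B^2.
\]
Thus $|q|^2$ decreases by at least $B^2$ as long as $|q|\geq B^2$. After a number of blocks bounded in terms of $u$ and $r$, we have $|q|\leq B^2+B$ at the end of every block. From then on every prefix of our infinite word has the required properties.
\end{proof}

We keep $\Omega'$ and $C$ fixed, and introduce the finite set
\[
\Delta=\big\{\delta\in\Lambda\ :\ |\delta|\leq\rho,\ |\delta^*|\leq2\rho,\ |c(\delta)|\leq C\big\}.
\]

\section{Common descendants}\label{sec:merge}

\begin{lemma}\label{lem:dense}
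The descendants of any $u\in I$ are dense in $I$.
\end{lemma}

\begin{proof}
Let $F\subseteq\R$ be the closure of the set of descendants of $u$, so that $T_w(F)\subseteq F$ for all $w$. For large $r$ choose at least $c_1r^{2m}$ points of the ball $|t|\leq r$ at mutual distance at least $3C$. Here $c_1$, and $c_2$ below, are positive constants. Apply Proposition \ref{prop:steer} to all these points with the same $n$.

By \eqref{eq:diff}, any two of the resulting descendants differ by an element $\delta\in\Lambda$ with $|\delta^*|\leq\rho$ and $C\leq|c(\delta)|\leq2r+2C$. Lemma \ref{lem:facts}(b) gives $|\delta|\geq c_2r^{-2m}$. Hence the neighbourhood of radius $c_2r^{-2m}/2$ of the compact set $F\cap\Omega'$ has Lebesgue measure at least $c_1c_2$. Letting $r\to\infty$, we see that $F\cap\Omega'$ has positive measure.

Let $v\in I$ be a density point of $F$. For each $n$ choose a word $w$ of length $n$ with $T_wv\in I$. The interval $T_w^{-1}(I)$ contains $v$ and has length $\rho\beta^{-n}$, so the proportion of it occupied by $F$ tends to $1$. Applying $T_w$, we find that $F$ has full measure in $I$. Being closed, $F$ contains $I$.
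\end{proof}

\begin{defin*}
Two points $u,u'\in I$ \emph{merge}, written $u\sim u'$, if $T_wu=T_{w'}u'\in I$ for two words $w,w'$ of the same length. A finite subset of $I$ is \emph{non-merging} if its differences lie in $\Lambda$ and no two distinct elements of it merge.
\end{defin*}

Two observations follow at once. For fixed $\delta$, the set of $u$ with $u\sim u+\delta$ is open. If each element of a non-merging set is replaced by a descendant in $I$, all of the same generation, the result is a non-merging set of the same size.

\begin{lemma}\label{lem:sib}
Let $v\in I$. Any two descendants of $v$ which lie in $I$ and have the same generation merge. Moreover $\sim$ is an equivalence relation on $I$.
\end{lemma}

\begin{proof}
Let $\{u_1,\dots,u_h\}$ be non-merging, and let $U\subseteq I$ be open and non-empty. We claim that there is a non-merging set $\{v_1,\dots,v_h\}$ of the same size with
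\begin{equation}\label{eq:place}
v_1\in U,\qquad v_i\in\Omega'\quad\text{and}\quad v_i-v_1\in\Delta\qquad\text{for }i\geq2.
\end{equation}
By Lemma \ref{lem:dense} and compactness there is $N_U$ such that every point of $\Omega'$ has a descendant in $U$ of generation at most $N_U$. For large $n$, Proposition \ref{prop:steer} sends $u_1$ into $\Omega'$ by a word of length $n$ and displacement of norm at most $C$. We prolong it to a word $w_1$ such that
\[
v_1=T_{w_1}u_1\in U,\qquad|D(w_1)|\leq C+N_U\sqrt m.
\]
The targets $t_i=D(w_1)-c(u_i-u_1)$ are bounded independently of $n$. So for large $n$ the same proposition gives words $w_i$, of the same length as $w_1$, with $v_i=T_{w_i}u_i\in\Omega'$ and $|D(w_i)-t_i|\leq C$. By \eqref{eq:diff} we have $v_i-v_1\in\Delta$ when $n$ is large, and the claim is proved.

In particular non-merging sets have at most $\#\Delta$ elements. Let $h$ be their largest size. Apply \eqref{eq:place} to a sequence of neighbourhoods $U$ shrinking to $v$, and pass to a subsequence along which the differences $v_i-v_1$ are constant. The limit is a subset of $I$ with $h$ elements which contains $v$. It is non-merging, because merging is an open condition.

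Let $a,a'\in I$ be descendants of $v$ of generation $n$. For each of the other $h-1$ elements of the limit set choose a descendant in $I$ of generation $n$, and let $S$ be the set of these descendants. Both $S\cup\{a\}$ and $S\cup\{a'\}$ are non-merging sets of size $h$. If $a$ and $a'$ did not merge, $S\cup\{a,a'\}$ would be a non-merging set of size $h+1$. Hence $a\sim a'$.

It remains to check transitivity. Let $u\sim u'$ and $u'\sim u''$. Prolonging the words if necessary, we find a common descendant $a\in I$ of $u,u'$ and a common descendant $a'\in I$ of $u',u''$, all generations being equal. Both descend from $u'$, so $a\sim a'$. Therefore $u\sim u''$.
\end{proof}

\begin{prop}\label{prop:merge}
Every finite subset of $I$ whose differences lie in $\Lambda$ has a common descendant in $I$, reached from all its elements by words of the same length.
\end{prop}

\begin{proof}
By induction on the size of the set it is enough to treat two points. Let
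\[
G=\{\delta\in\Lambda\ :\ u\sim u+\delta\text{ whenever }u,u+\delta\in I\}.
\]
We must prove that $G=\Lambda$. Clearly $0\in G$ and $G=-G$. If $u,u+1\in I$, they are the two descendants of first generation of $u/b\in I$. So $1\in G$ by Lemma \ref{lem:sib}.

Suppose that $\delta_1,\dots,\delta_k\in G$, and that $|\delta_i|+|\delta_j|<\rho$ whenever $\delta_i$ and $\delta_j$ have opposite signs. Then $\sum\delta_i\in G$. Indeed, if $u$ and $u+\sum\delta_i$ lie in $I$, we can add the terms to $u$ one at a time without leaving $I$. As long as terms of both signs remain, choose one of each sign: since $I$ has length $\rho$, at least one of the two keeps us in $I$. Once the remaining terms have the same sign, the partial sums move monotonically to the final point. The assertion now follows from transitivity. In particular $\Z\subseteq G$.

Since $\beta<\tau$, we have $1+1/\beta<\rho$. Suppose that $b^{-k}\in G$ for some $k\geq0$. Then $b^{-k}+n\in G$ for $n=-1,0,1$: for $k=0$ these numbers are integers, and for $k\geq1$ we use the previous paragraph. If $u$ and $u+b^{-k-1}$ lie in $I$, they have descendants of first generation in $I$, and these differ by such a number $b^{-k}+n$. Hence $b^{-k-1}\in G$.

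So $G$ contains $\pm b^{-k}$ for all $k\geq1$, and any two of these numbers have absolute values with sum less than $\rho$. Since $b$ is a unit, every element of $\Lambda$ is a finite sum of them. Thus $G=\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{teo3}}\label{sec:proof}

Fix $v\in I$, and fix $\epsilon>0$ smaller than the distance from $\Omega'$ to the complement of $I$. Let $\Delta_0=\{\delta\in\Delta:v+\delta\in I\}$, a finite set containing $0$. By Proposition \ref{prop:merge} there are words $w_\delta$, for $\delta\in\Delta_0$, of a common length $k$, such that $T_{w_\delta}(v+\delta)=T_{w_0}v\in I$. Prolonging all of them by the same word, we may assume that $\rho\beta^{-k}<\epsilon$. The maps $T_{w_\delta}$ have the same slope, so
\begin{equation}\label{eq:sync}
T_{w_\delta}(\zeta+\delta)=T_{w_0}\zeta\qquad\text{for all }\zeta\in\R\text{ and }\delta\in\Delta_0.
\end{equation}
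Let $I_0=T_{\bar w_0}^{-1}(I)$, which is an open subinterval of $I$.

\begin{lemma}\label{lem:reach}
Let $a,z\in K\cap I$. Suppose that $a^*\in I_0$, and that $a\in b^jz+\Lambda$ for some $j\in\Z$. Then $a=T_wz$ for some non-empty word $w$.
\end{lemma}

\begin{proof}
Put $\zeta=T_{w_0}^{-1}a$. Both $\zeta$ and $v$ lie in $T_{w_0}^{-1}(I)\subseteq I$, so $|\zeta-v|<\epsilon$. By \eqref{eq:rev} we have $\zeta^*=T_{\bar w_0}(a^*)\in I$.

Choose a positive integer $q$ with $qz\in\Lambda$. Multiplication by $b$ permutes the finite group $q^{-1}\Lambda/\Lambda$, and $\zeta\in b^{j-k}z+\Lambda$. Hence $\zeta\in b^nz+\Lambda$ for arbitrarily large $n$. For such an $n$ we apply Proposition \ref{prop:steer} to $z$, with the target $t=\alpha^{-n}c(\zeta)-c(z)$, which is bounded independently of $n$. By \eqref{eq:c} we get a word $w'$ of length $n$ such that
\[
\xi=T_{w'}z\in\Omega',\qquad|c(\xi)-c(\zeta)|\leq C.
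\]

Let $\delta=\xi-\zeta$. It lies in $\Lambda$, and $|\delta|\leq\rho$ because $\xi,\zeta\in I$. By \eqref{eq:rev}, the number $\xi^*=T_{\bar w'}^{-1}(z^*)$ is at distance $\beta^{-n}|z^*-o|$ from the point $T_{\bar w'}^{-1}(o)$ of $I$. Since $\zeta^*\in I$, this gives $|\delta^*|\leq2\rho$ for large $n$. Thus $\delta\in\Delta$.

Finally $v+\delta=\xi+(v-\zeta)\in I$, by the choice of $\epsilon$. So $\delta\in\Delta_0$, and \eqref{eq:sync} gives $T_{w_\delta}\xi=T_{w_0}\zeta=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
By Lemma \ref{lem:facts}(c) there is $a\in z+\Lambda$ such that both $a$ and $a^*$ lie in $I_0$. Lemma \ref{lem:reach} gives a non-empty word $w$ with $T_wz=a$.

From $y\in b^jz+\Lambda$ we get $y^*\in b^{-j}z^*+\Lambda$, and so $a^*\in b^jy^*+\Lambda$. Moreover $a^*,y^*\in I$ and $(a^*)^*=a\in I_0$. A second application of Lemma \ref{lem:reach} gives a word $w'$ with $T_{w'}(y^*)=a^*$. By \eqref{eq:rev} this means that $T_{\bar w'}a=y$. The word $w\bar w'$ therefore sends $z$ to $y$.
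\end{proof}

\begin{remark}
The inequality $\beta<\sqrt2$ was used only in the proof of Lemma \ref{lem:block}. Elsewhere $\beta<\tau$ is enough. Theorems \ref{teo1}, \ref{teo2} and \ref{teo3} therefore hold for every Salem number $\beta<\tau$ for which the conclusion of that lemma is true.
\end{remark}

\section{Proof of Theorems \ref{teo1} and \ref{teo2}}

For $b=-\beta$ we have
\[
I=\Big(-\frac1{\beta^2-1},\ \frac\beta{\beta^2-1}\Big),\qquad z^*=\frac{\tilde z}{\beta}.
\]
This interval contains $0$, and it contains $1$ because $\beta<\tau$.

\begin{proof}[Proof of Theorem \ref{teo1}]
Apply Theorem \ref{teo3} with $b=-\beta$, $z=1$ and $y=0$. We obtain digits $d_j\in\{0,1\}$ such that $b^n+\sum_{j=1}^nd_jb^{n-j}=0$. After removing a power of $X$, the polynomial $X^n+\sum_jd_jX^{n-j}$ is a Newman polynomial vanishing at $-\beta$.

Now take $b=\beta$ and $z=y=o$. A direct computation shows that $o^*=o$, so Theorem \ref{teo3} gives a non-empty word with $T_wo=o$. In the coordinate $x$ this reads $\sum_{j=1}^ne_j\beta^{n-j}=0$, with all $e_j=\pm1$.
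\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Let $b=-\beta$. The values in question are the numbers $T_w0$, and the displayed set is $\{y\in\Lambda:y^*\in I\}$. By \eqref{eq:rev} we have $(T_w0)^*=T_{\bar w}^{-1}(0)\in I$, which gives one inclusion. The other one is Theorem \ref{teo3} with $z=0$.

For any $y\in\Lambda$, the number $(b^ky)^*=b^{-k}y^*$ lies in $I$ when $k$ is large. Then $b^ky$ is a sum of distinct powers of $b$, and so is $y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Since $M(f)<2$, we may assume that $f$ is monic. By Kronecker's theorem, every irreducible factor of $f$ without roots outside the closed unit disc is a cyclotomic polynomial $\Phi_n$, and $n>1$ because $f(1)\neq0$. There is at most one further factor. If it is present, it is the minimal polynomial of $-\beta$, where $\beta=M(f)<\sqrt2$ is a Pisot or a Salem number.

In the Pisot case $-\beta$ has no positive conjugate and lies in $(-\tau,-1)$, so it is a root of a Newman polynomial by the theorem of \cite{HM} quoted in the introduction. In the Salem case we use Theorem \ref{teo1}.

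The cyclotomic factors are then adjoined one at a time in the usual way, see \cite{DJS}. If $P$ is a Newman polynomial, $n>1$, and $k>\deg P$ is coprime to $n$, then
\[
P(X)\big(1+X^k+\dots+X^{(n-1)k}\big)
\]
is a Newman polynomial divisible by $P\,\Phi_n$.
\end{proof}

\end{document}
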